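\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{conditions}{Conditions}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^n}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\ep}{\varepsilon}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Ll}{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title[Contracting convex hypersurfaces by high powers of curvature]{Contracting convex hypersurfaces by high powers of speeds near the Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex hypersurfaces moving by high powers of the Gauss curvature become spherical as they shrink to points. The proof rests on a monotone entropy, and this monotonicity is not available once the speed is changed. We show that the conclusion nevertheless holds for a whole neighbourhood of speeds, and that the neighbourhood does not shrink as the power increases. If $\alpha_*>n/2$ and $f$ is close enough to the $n$th root of the Gauss curvature $K$, then for every $\alpha\geq\alpha_*$ the flow with speed $f^\alpha$ takes every convex body in $\RR^{n+1}$ to a round point. No pinching, symmetry or regularity of the initial data is assumed. Only the logarithmic derivatives of $f$ need to be close to those of $K^{1/n}$, so the result includes the speeds $K^aH^b$ and $K^a|A|^b$ for all $a\geq1$ and $0\leq b\leq c(n)a$.
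\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper concerns the final shape of a convex hypersurface in $\RR^{n+1}$, $n\geq2$, which contracts at a speed depending on its principal curvatures. For the mean curvature flow, Huisken \cite{Hu} showed that the shape is a sphere. The same is now known for many speeds which are homogeneous of degree one \cite{A1,A5}. Andrews, McCoy and Zheng \cite{AMZ} asked which flows share this behaviour. They proved that if $f$ is inverse-concave and its dual function vanishes on the boundary of the positive cone, then the speed $f^\alpha$ contracts smooth, uniformly convex hypersurfaces to points for every $\alpha>0$. They identified the limiting shape when $\alpha=1$.

Much less is known about the shape when $\alpha>1$. It is spherical if the initial principal curvatures are sufficiently pinched \cite{Sz,AS,AM}, but the pinching required in these results becomes more severe as $\alpha$ grows. There are results without pinching for particular flows of surfaces \cite{A4,Sr,Sz}, and under axial symmetry \cite{LWW}. Self-similar solutions are spheres for inverse-concave speeds \cite{GLW}, but this does not show that other solutions approach them.

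We know of two published results for higher degree which apply to arbitrary uniformly convex data in every dimension. The first concerns the powers $K^\beta$ of the Gauss curvature with $\beta>\frac1{n+2}$. Guan and Ni \cite{GN} and Andrews, Guan and Ni \cite{AGN} proved convergence to a self-similar solution, using entropies which go back to Firey \cite{Fi} and Andrews \cite{A3}. Brendle, Choi and Daskalopoulos \cite{BCD} showed that this solution is a sphere. The second is the recent theorem of Luo, Wei, Zhang and Zhou \cite{LWZZ} for the elementary symmetric functions of the principal curvatures. In both cases the argument uses an integral whose monotonicity depends on the exact algebraic form of the speed.

Here we obtain the spherical limit for an open set of speeds. Given $\alpha_*>n/2$, we find $\ep>0$ such that every inverse-concave speed with
$$
\left|\frac{\kappa_i}{f}\frac{\partial f}{\partial\kappa_i}-\frac1n\right|\leq\ep\left(1-\frac{\kappa_{\min}}{\kappa_{\max}}\right),\qquad i=1,\dots,n,
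$$
has the following property: for every $\alpha\geq\alpha_*$, the flow by $f^\alpha$ contracts every convex body to a round point (Theorem \ref{thm:main}).

There are two reasons why this does not follow from the Gauss curvature case by continuous dependence. Firstly, the ratio $f/K^{1/n}$ may be unbounded, and the initial body may be arbitrarily eccentric. Secondly, $\alpha$ is unbounded. Even where $f$ and $K^{1/n}$ nearly agree, their $\alpha$th powers can differ by any factor, and parts of the hypersurface can be almost at rest while others move quickly.

Sections \ref{S:notation} and \ref{S:soln} contain our notation and the facts we need about solutions. In section \ref{S:entropy} we recall the entropy of the Gauss curvature flows, and follow its optimal centre as a body collapses to a lower-dimensional set.

Section \ref{S:global} contains the global part of the argument. We do not show that the entropy is monotone. We show that it drops by a definite amount each time the volume is halved, until the body is close to a ball. To do this we measure the principal radii against the axes of the John ellipsoid. We then arrange that each error term involving the speed is bounded by a time derivative, so that no pointwise bound on the speed is needed.

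In section \ref{S:curv} we prove curvature bounds near the sphere which are independent of $\alpha$. In section \ref{S:monotone} we combine the entropies of two different flows, by powers of the Gauss curvature and of the harmonic mean curvature, into a quantity which is monotone for our flow near the sphere. The final section completes the proof and describes what remains open. In particular, our result falls short of the general problem: it does not cover the powers of the mean curvature.

\section{Notation and preliminary results}\label{S:notation}

We study convex hypersurfaces $M_t=\partial\Omega_t\subset\RR^{n+1}$, $n\geq2$, which move according to
\begin{equation}\label{E:flow}
\frac{\partial X}{\partial t}=-S\nu,\qquad S=f(\kappa_1,\dots,\kappa_n)^\alpha,
\end{equation}
where $\nu$ is the outer unit normal and the $\kappa_i$ are the principal curvatures. The dual function of $f$ is $f_*(r_1,\dots,r_n)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$. We write $E_k$ for the $k$th elementary symmetric function, normalised by $E_k(1,\dots,1)=1$. For convex geometry we refer to \cite{Sch}.

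\begin{conditions}\label{C:basic}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $f$ is smooth, positive and symmetric on the positive cone $\Gamma_+$, and $\dot f^i=\partial f/\partial\kappa_i>0$ for each $i$.
\item $f$ is homogeneous of degree one, and $f(1,\dots,1)=1$.
\item $f$ is inverse-concave, meaning that $f_*$ is concave.
\end{enumerate}
\end{conditions}

We call $f$ \emph{$\ep$-close}, where $0<\ep\leq\frac1{2n}$, if it satisfies Conditions \ref{C:basic} and
\begin{equation}\label{E:close}
\left|\frac{\kappa_i\dot f^i}{f}-\frac1n\right|\leq\ep\left(1-\frac{\kappa_{\min}}{\kappa_{\max}}\right)\qquad\text{on }\Gamma_+,\quad i=1,\dots,n.
\end{equation}

\begin{lemma}\label{L:alg}
Let $f$ be $\ep$-close, and put $\psi(r)=\log\big(f_*(r)^n/(r_1\cdots r_n)\big)$. Then for $r,a\in\Gamma_+$,
\begin{gather}
|\psi(r)-\psi(a)|\leq n\ep\sum_{i=1}^n\left|\log\frac{r_i}{a_i}\right|,\label{E:lip}\\
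|\psi(r)|\leq n^2\ep\left(\log\frac{r_{\max}}{r_{\min}}\right)^2,\label{E:quad}\\
\dot f_*^i\geq\frac{f_*}{2nr_i},\qquad
r_{\min}\left(\frac{r_{\max}}{r_{\min}}\right)^{\frac1{2n}}\leq f_*(r)\leq r_{\max}\left(\frac{r_{\min}}{r_{\max}}\right)^{\frac1{2n}}.\label{E:ell}
\end{gather}
\end{lemma}

\begin{proof}
At $\kappa_i=1/r_i$ we have $r_i\dot f^i_*/f_*=\kappa_i\dot f^i/f$. This gives the first inequality in \eqref{E:ell}, and also
$$
\left|\frac{\partial\psi}{\partial\log r_i}\right|\leq n\ep\min\left\{1,\log\frac{r_{\max}}{r_{\min}}\right\}.
$$
Integrating along a segment in logarithmic coordinates gives \eqref{E:lip}. Starting the segment at $r_{\min}(1,\dots,1)$, where $\psi=0$, gives \eqref{E:quad}. For the remaining bounds, start at $r_{\min}(1,\dots,1)$ or $r_{\max}(1,\dots,1)$, integrate the first inequality of \eqref{E:ell} in one variable, and use monotonicity in the others.
\end{proof}

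We end this section with two sources of examples.

\begin{example}\label{ex:products}
Let $g$ be any function satisfying Conditions \ref{C:basic}, and let $f=K^{(1-\theta)/n}g^\theta$ with $0\leq\theta\leq1$. Then $f_*$ is a geometric mean of concave functions, and so is concave. The function $\kappa_i\dot g^i/g-1/n$ is smooth, homogeneous of degree zero, bounded by $1$ in absolute value, and zero on the diagonal. Hence \eqref{E:close} holds with $\ep=C(g)\theta$.

The corresponding speeds are $S=K^ag^b$, with $\alpha=na+b$ and $\theta=b/\alpha$. Up to a constant factor, $g$ may be the mean curvature $H$, the norm $|A|$ of the second fundamental form, or $(E_k/E_l)^{1/(k-l)}$ with $0\leq l<k\leq n$ (see \cite[Section 2]{AMZ}). The choice $k=n$ gives the speeds $K^aE_l^b$ with $b$ negative.
\end{example}

\begin{example}\label{ex:open}
Let $f_*=(r_1\cdots r_n)^{1/n}e^h$, where $h$ is any smooth symmetric function, homogeneous of degree zero, with $h(1,\dots,1)=0$. Suppose that the first and second derivatives $h_i$, $h_{ij}$ of $h$ in the variables $\log r_i$ are uniformly small. Then the matrix
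$$
r_ir_j\,\partial_i\partial_j\log f_*=h_{ij}-\left(\tfrac1n+h_i\right)\delta_{ij}
$$
is negative definite. So $f_*$ is log-concave and, being homogeneous of degree one, concave. Since $h_i=0$ on the diagonal, \eqref{E:close} holds with small $\ep$. Thus the $\ep$-close speeds contain a $C^2$ neighbourhood of $K^{1/n}$ in logarithmic coordinates.
\end{example}

\section{Properties of solutions}\label{S:soln}

From now on $f$ is $\ep$-close. We fix $\alpha_*\in(n/2,n)$ and assume that $\alpha\geq\alpha_*$, so in particular $\alpha>1$. \emph{Positive constants $c$ and $C$ depend only on $n$ and $\alpha_*$ unless we say otherwise.} Integrals over $\Sn$ are taken with respect to the rotation-invariant probability measure $dz$. Solutions are smooth and uniformly convex until section \ref{S:final}.

Let $s$ be the support function of $\Omega_t$, and let $\bar g$ and $\nabla$ be the standard metric and connection on $\Sn$. The point of $M_t$ with normal $z$ is $X=sz+\nabla s$. The principal radii are the eigenvalues of $\rr=\nabla^2s+s\bar g$. We put
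$$
G=f_*(\rr),\qquad D=\det\rr,\qquad V=\int sD,
$$
so that $V$ is the volume of $\Omega_t$ divided by that of the unit ball. The flow becomes $\partial_ts=-S=-G^{-\alpha}$. We will use the Minkowski identities and the first variation formulae
\begin{equation}\label{E:mink}
\int E_k(\rr)=\int sE_{k-1}(\rr),\qquad\int zD=0,\qquad\frac{d}{dt}\int sE_k(\rr)=(k+1)\int E_k(\rr)\,\partial_ts .
\end{equation}

By \eqref{E:ell}, $f_*$ vanishes on $\partial\Gamma_+$. Therefore the solution stays smooth and uniformly convex until it shrinks to a point $x_*$ at a finite time $T$ \cite[Theorem 5]{AMZ}. The Harnack inequality (\cite{A2}, \cite[Theorem 13]{AMZ}) says that $t^{\alpha/(1+\alpha)}S(z,t)$ is non-decreasing in $t$. By \cite[Theorem 14]{AMZ}, for $t_2>t_1$ we have
\begin{equation}\label{E:lsb}
S(z,t_2)\geq\frac{s(z,t_1)-s(z,t_2)}{(1+\alpha)(t_2-t_1)}.
\end{equation}

Let $\rho(t)=((1+\alpha)(T-t))^{1/(1+\alpha)}$ be the radius of the sphere which vanishes at time $T$. The \emph{rescaled solution} is $(\Omega_t-x_*)/\rho$, with time variable $\tau=-\log\rho$. We use the same letters for its support function, radii and speed. They satisfy $\partial_\tau s=s-S$.

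Put $a^{ij}=\alpha G^{-1-\alpha}\partial G/\partial\rr_{ij}$ and $\Ll=a^{ij}\nabla_i\nabla_j$. Since $-G^{-\alpha}$ is a concave function of $\rr$, \cite[Lemma 10]{AMZ} gives for the rescaled solution
\begin{align}
\partial_\tau s&=\Ll s+(\tr a)s-(1+\alpha)S+s,\label{E:evs}\\
\partial_\tau\rr&\leq\Ll\rr-(\tr a)\rr+(\alpha-1)S\bar g+\rr.\label{E:evr}
\end{align}
If $t\geq T/2$, the Harnack inequality gives $\int_t^TS\,dt'\geq\frac12(T-t)S(z,t)$. For the rescaled solution this reads
\begin{equation}\label{E:usb}
S\leq2(1+\alpha)s.
\end{equation}

We locate the final point by the reflection argument of Chow and Gulliver \cite{CG}.

\begin{lemma}\label{L:reflect}
Suppose that $B_{(1-\delta)R}(x)\subset\Omega_t\subset B_{(1+\delta)R}(x)$ at some time $t$, where $\delta\leq\frac12$. Then $|\rho(t)-R|\leq\delta R$ and $|x_*-x|\leq\pi\sqrt\delta R$.
\end{lemma}

\begin{proof}
The first bound follows by comparison with shrinking spheres. For the second, take $x=0$. At time $t$ we have $|\nabla s|^2=|X|^2-s^2\leq4\delta R^2$, so $|s(z)-s(z')|\leq\ell|z-z'|$ with $\ell=\pi\sqrt\delta R$.

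Given a unit vector $e$, put $z^*=z-2(z\cdot e)e$. On the hemisphere $z\cdot e\geq0$, the functions $s(z)$ and $s(z^*)+2\ell\,z\cdot e$ both solve the flow equation. They agree on the boundary, and at time $t$ the first is no larger than the second. By the maximum principle this ordering persists. Taking $z=e$ and letting the time tend to $T$ gives $x_*\cdot e\leq\ell$.
\end{proof}

\section{The entropy and its centre}\label{S:entropy}

Put $p=1-n/\alpha$ and $p_*=1-n/\alpha_*$, so that $-1<p_*<0$ and $p_*\leq p<1$. Let $\Omega$ be a compact convex set with more than one point. For $x\in\Omega$ write $s_x(z)=s(z)-x\cdot z$, and define
$$
W_p(\Omega)=\sup_{x\in\Omega}\|s_x\|_p,\qquad\|s\|_p=\left(\int s^p\right)^{1/p},\qquad\|s\|_0=\exp\int\log s .
$$
If $x$ is the midpoint of a diameter, represented by the vector $d$, then $s_x\geq\frac12|d\cdot z|$. Since $p_*>-1$, it follows that
\begin{equation}\label{E:Wdiam}
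c\diam\Omega\leq W_p(\Omega)\leq\diam\Omega .
\end{equation}
When $\Omega$ has interior points, its entropy \cite{GN,AGN} is the scale-invariant quantity
$$
\En(\Omega)=\log W_p(\Omega)-\tfrac1{n+1}\log V(\Omega).
$$

We need to follow the optimal point $x$ as $\Omega$ collapses, and as $p\to1$. For $p\in[p_*,1]$ define a concave function $\phi_p:[0,\infty)\to[-\infty,0]$ by
$$
\phi_p''(\sigma)=-\sigma^{p-2},\qquad\phi_p(1)=\phi_p'(1)=0,
$$
taking the limiting value at $\sigma=0$. We call $x\in\Omega$ a \emph{$p$-centre} if it maximises the concave function $\Phi(x)=\int\phi_p(s_x)$. Since $\int s_x$ does not depend on $x$, for $p<1$ the $p$-centres are exactly the points which realise $W_p$. The reflection in the next proof is used in \cite{GN,AGN} for sets with interior.

\begin{lemma}\label{L:centre}
Let $p,p_j\in[p_*,1]$, and let $\Omega,\Omega_j$ be compact convex sets with more than one point.
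\begin{enumerate}[label=(\roman*)]
\item $\Omega$ has a $p$-centre, and every $p$-centre lies in the relative interior of $\Omega$.
\item If $\Omega_j\to\Omega$ and $p_j\to p$, then every limit of $p_j$-centres of $\Omega_j$ is a $p$-centre of $\Omega$.
\item If $p<1$ and $\Omega$ has interior points, then $\int zs_x^{p-1}=0$ at a $p$-centre $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi_p(\sigma)$ is non-positive and upper semicontinuous in $(p,\sigma)$. By Fatou's lemma, $\Phi$ is upper semicontinuous in $(x,\Omega,p)$. In particular $p$-centres exist. Note also that on bounded intervals $|\phi_p(\sigma)|+\sigma|\phi_p'(\sigma)|$ is at most a constant multiple of $\sigma^{p_*}$.

(i) Suppose that the origin is a relative boundary point. Working in the span of $\Omega$, let $\mathcal C$ be the open cone generated by the relative interior, and let $\mathcal C^*=\{w:w\cdot y\geq0\text{ for all }y\in\mathcal C\}$. These cones intersect, since a non-zero separating vector $w$ would lie in $\mathcal C^*$ and satisfy $w\cdot w\leq0$. So there are a unit vector $v$ and $h_0>0$ with $s(v)=0$ and $-h_0v\in\Omega$.

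For $z\cdot v>0$ put $z^*=z-2(z\cdot v)v$. Then $s(z^*)\geq h_0\,z\cdot v$, and subadditivity gives $s(z)\leq s(z^*)$, with strict inequality near $z=v$. Using monotone convergence on the hemisphere $z\cdot v>0$ and dominated convergence on the other, we find
$$
\lim_{h\downarrow0}\frac{d}{dh}\Phi(-hv)=\int_{z\cdot v>0}(z\cdot v)\left(\phi_p'(s(z))-\phi_p'(s(z^*))\right)\in(0,\infty].
$$
Hence the origin does not maximise $\Phi$.

(ii) Let $x_j\to x$ be the centres, and let $\Phi_j$ be the function belonging to $(\Omega_j,p_j)$. Given $y\in\Omega$, choose $y_j\in\Omega_j$ with $y_j\to y$. Let $o_j$ be the midpoint of a diameter $d_j$ of $\Omega_j$. After passing to a subsequence, $o_j$ tends to the midpoint $o$ of a diameter of $\Omega$, and $\Phi(o)$ is finite.

For $0<h<1$, the support function of $\Omega_j$ about $(1-h)y_j+ho_j$ is at least $\frac h2|d_j\cdot z|$. The corresponding integrands are therefore uniformly integrable, and
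$$
\Phi(x)\geq\limsup\Phi_j(x_j)\geq\Phi((1-h)y+ho)\geq(1-h)\Phi(y)+h\Phi(o).
$$
Now let $h\to0$.

(iii) By (i) the maximum is interior, so the derivative of $\Phi$ vanishes there.
\end{proof}

\begin{lemma}\label{L:small}
For each $\delta>0$ there is $\eta=\eta(n,\alpha_*,\delta)>0$ such that $\En(\Omega)\leq\eta$ implies $B_{(1-\delta)R}(x)\subset\Omega\subset B_{(1+\delta)R}(x)$ for some $x$ and $R$.
\end{lemma}

\begin{proof}
Consider bodies $\Omega_j$ with $V=1$, and exponents $p_j\in[p_*,1)$, for which $\limsup\En(\Omega_j)\leq0$. By \eqref{E:Wdiam}, a subsequence of translates converges to a body with $V=1$. Let $x$ be its Santal\'o point. Then $\|s_x\|_{-1}\leq1$, because $p_j>-1$. The Blaschke--Santal\'o inequality gives $\|s_x\|_{-n-1}\geq1$. So equality holds in Jensen's inequality, and $s_x$ is constant. The limit is thus a unit ball, and the lemma follows.
\end{proof}

\section{Decrease of the entropy away from the sphere}\label{S:global}

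In this section we show that every solution eventually stays close to a sphere.

\begin{theorem}\label{thm:drop}
For each $\eta>0$ there are $\ep,c_0>0$, depending only on $n$, $\alpha_*$ and $\eta$, with the following property. If $f$ is $\ep$-close, $\alpha\geq\alpha_*$, and a solution of \eqref{E:flow} has $V(t_0)=2V(t_1)$, then
$$
\En(\Omega_{t_1})\leq\max\left\{\eta,\ \En(\Omega_{t_0})-c_0\right\}.
$$
\end{theorem}

\begin{remark}
The constants do not depend on the eccentricity of $\Omega_{t_0}$. The only inequality for $f$ used in the proof is \eqref{E:lip}.
\end{remark}

\begin{proof}
If not, there is a sequence of speeds, exponents and solutions, indexed by $j$, along which
\begin{equation}\label{E:contra}
\ep\to0,\qquad\En(\Omega_{t_1})>\eta,\qquad\En(\Omega_{t_0})-\En(\Omega_{t_1})\leq1/j .
\end{equation}
We usually omit the index. Double integrals are taken over $\Sn\times[t_0,t_1]$.

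\medskip\noindent\emph{Step 1: Normalisation.}
Place the origin at a $p$-centre of $\Omega_{t_1}$, and write $s_1=s(\cdot,t_1)>0$. Rotate and scale so that the John ellipsoid of $\Omega_{t_1}$ has semi-axes $a_1\leq\dots\leq a_{n+1}=1$ in the coordinate directions. Let $o$ be its centre, and put
$$
\Lambda=\operatorname{diag}(a_1,\dots,a_{n+1}),\qquad P=a_1\cdots a_n,\qquad\zeta=|z_{n+1}|.
$$
For $t\in[t_0,t_1]$, the body $\Lambda^{-1}\Omega_t$ contains the origin and a unit ball, and has volume at most $C$. It therefore lies in $B_C(0)$. Together with \eqref{E:Wdiam}, this gives
\begin{equation}\label{E:norm}
|X_k|\leq Ca_k,\qquad c\leq\frac VP\leq C,\qquad s_1\leq s\leq C,\qquad c\leq\|s\|_p\leq C,\qquad s_o\geq\zeta
\end{equation}
throughout the interval. Define
$$
\xi=\frac DP,\qquad\tilde\xi=\left(\frac{G}{f_*(a_1,\dots,a_n)}\right)^n,\qquad\beta=\frac\alpha n=\frac1{1-p}>\frac12 .
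$$
After multiplying time by a constant, the flow is $\partial_ts=-S$ with $S=\tilde\xi^{-\beta}$.

Fix $\gamma\in(0,\frac14)$ so small that $\theta:=1+\gamma-\alpha_*/n<\frac12$, and put $b=(1-p)(1+\gamma)$. We claim that
\begin{equation}\label{E:sint}
\int s^{1-b}\leq C\quad\text{at each time},\qquad\iint Ss^{-b}\leq C .
\end{equation}
For the second bound we use $\int_{t_0}^{t_1}Ss^{-b}\,dt\leq\int_{s_1}^C\sigma^{-b}\,d\sigma$. If $p\geq\frac12$ then $b\leq\frac58$, and both bounds are clear.

If $p<\frac12$, then since $b-1\leq\theta(1-p)$, both $s^{1-b}$ and $\int_{s_1}^C\sigma^{-b}d\sigma$ are at most $Cs_1^{-\theta(1-p)}$. By Lemma \ref{L:centre}(iii),
$$
\int s_1^{p-1}\zeta\leq\int s_1^{p-1}(s_1-o\cdot z)=\int s_1^p\leq C .
$$
H\"older's inequality then gives
$$
\int s_1^{-\theta(1-p)}\leq\left(\int s_1^{p-1}\zeta\right)^\theta\left(\int\zeta^{-\frac\theta{1-\theta}}\right)^{1-\theta}\leq C,
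$$
because $\theta<\frac12$. This proves \eqref{E:sint}.

\medskip\noindent\emph{Step 2: Comparison of $\xi$ and $\tilde\xi$.}
Extend $s$ and $S$ to $\RR^{n+1}\setminus\{0\}$ as homogeneous functions of degree one. Then $\partial_ks=X_k$. The Euclidean Hessian of $s$ at $z\in\Sn$ annihilates $z$ and equals $\rr$ on $z^\perp$. Put
$$
Y=\sum_{k=1}^n\frac{\partial_k^2s}{a_k}\geq0,\qquad y=1+\frac Y{\zeta^2}.
$$
Order the radii so that $r_1\leq\dots\leq r_n$. If $w$ lies in the span of the first $i\leq n$ coordinate vectors, its projection $w'$ onto $z^\perp$ satisfies
$$
|w'|\geq\zeta|w|,\qquad\rr(w',w')\leq|w|^2\sum_{k\leq i}\partial_k^2s\leq a_iY|w|^2 .
$$
By the min-max principle, $r_i\leq a_iy$ wherever $\zeta>0$. Since $\xi=\prod_i(r_i/a_i)$, inequality \eqref{E:lip} gives
$$
|\log(\tilde\xi/\xi)|\leq n\ep\left(2n\log y+|\log\xi|\right).
$$
As $n\ep\leq\frac12$, it follows that $|\log(\tilde\xi/\xi)|\leq4n^2\ep L$, where $\mu=\min\{\xi,\tilde\xi\}$ and $L=\log y+|\log\mu|$.

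Fix $\ep_0>0$ with $\frac{1+\ep_0}{1+\gamma}+\frac{\ep_0}\gamma\leq1$. Once $4n^2\ep\leq\ep_0$, convexity of the exponential and Young's inequality give
\begin{equation}\label{E:compare}
|\xi-\tilde\xi|\leq\mu\big(e^{4n^2\ep L}-1\big)\leq C\ep(1+\mu)^{1+\ep_0}y^{\ep_0}\leq C\ep\left(\mu^{1+\gamma}+y^\gamma\right).
\end{equation}

Next we show that
\begin{equation}\label{E:yint}
\int y^\gamma\leq C\quad\text{at each time},\qquad\iint Sy^\gamma\leq C .
\end{equation}
If $\varphi$ is homogeneous of degree $d\geq0$, the divergence theorem on the unit ball gives $\int\partial_k\varphi=(n+d)\int z_k\varphi$. Apply this to $X_k$ and to $SX_k$, and use $\partial_kS=-\partial_tX_k$:
$$
\int\partial_k^2s=n\int z_kX_k,\qquad\int S\,\partial_k^2s=\frac12\frac d{dt}\int X_k^2+(n+1)\int z_kSX_k .
$$
We have $|X_k|\leq Ca_k$, and $\int_{t_0}^{t_1}S\,dt\leq C$ for each $z$. Hence $\int Y\leq C$ and $\iint SY\leq C$. Young's inequality gives $y^\gamma\leq1+Y+\zeta^{-2/3}$, and \eqref{E:yint} follows.

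\medskip\noindent\emph{Step 3: The entropy is almost monotone.}
Keeping the origin fixed, define
$$
\En_0(t)=\log\|s\|_p-\tfrac1{n+1}\log V,\qquad m(t)=-\frac d{dt}\log\|s\|_p=\frac{\int Ss^{p-1}}{\int s^p},\qquad\lambda=(ms)^{p-1}.
$$
Then $\En_0(t_1)=\En(\Omega_{t_1})$ and $\En_0(t_0)\leq\En(\Omega_{t_0})$. By \eqref{E:norm}, $\int_{t_0}^{t_1}m\,dt\leq C$.

We have $\int\xi\zeta\leq\int\xi s_o=V/P\leq C$. With \eqref{E:yint}, this shows that $\xi$ and $y$ are at most $C$ on a set of measure at least $\frac12$. By \eqref{E:compare}, $\tilde\xi\leq C$ on the same set. Thus $m\geq cC^{-\beta}$, and so
\begin{equation}\label{E:lambda}
\lambda\leq Cs^{p-1}.
\end{equation}

By the definition of $m$ we have $\int(S-ms)\lambda=0$. Hence \eqref{E:mink} gives
$$
-\frac{d\En_0}{dt}=m-\frac1V\int SD=\frac PV\int(S-ms)(\lambda-\xi).
$$
The factor $S-ms=\tilde\xi^{-\beta}-\lambda^{-\beta}$ has the sign of $\lambda-\tilde\xi$. So the integrand can be negative only where $\lambda$ lies between $\xi$ and $\tilde\xi$. Define $Q=|\xi-\tilde\xi|$ where $\mu\leq4\lambda$, and $Q=0$ elsewhere. Then
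$$
(S-ms)(\lambda-\xi)\geq|S-ms|\,|\lambda-\xi|-2(S+ms)Q .
$$
By \eqref{E:compare} and \eqref{E:lambda} we have $Q\leq C\ep(s^{-b}+y^\gamma)$. The bounds \eqref{E:sint} and \eqref{E:yint} therefore give
\begin{equation}\label{E:Q}
\iint(S+ms)Q\leq C\ep .
\end{equation}
It follows that
\begin{equation}\label{E:almost}
\En_0(t_1)\leq\En_0(t)+C\ep\qquad\text{for }t\in[t_0,t_1],
\end{equation}
and, in view of \eqref{E:contra}, that
\begin{equation}\label{E:diss}
\iint|S-ms|\,|\lambda-\xi|\to0 .
\end{equation}

\medskip\noindent\emph{Step 4: A time at which the body is almost self-similar.}
Let $0<\sigma<\frac12$. Where $|S-ms|\leq\sigma ms$, the identity $\tilde\xi=\lambda(S/ms)^{-1/\beta}$ gives $|\tilde\xi-\lambda|\leq6\sigma\lambda$. At such points $\tilde\xi\leq4\lambda$, so $|\lambda-\xi|\leq6\sigma\lambda+Q$. Thus at every point
$$
ms|\lambda-\xi|\leq\sigma^{-1}|S-ms|\,|\lambda-\xi|+6\sigma ms\lambda+msQ .
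$$
Integrate this, and use \eqref{E:lambda}, \eqref{E:Q} and \eqref{E:diss}. Letting $j\to\infty$ and then $\sigma\to0$, we obtain $\iint ms|\lambda-\xi|\to0$. On the other hand, \eqref{E:almost} gives
$$
\int_{t_0}^{t_1}m\,dt=\frac{\log2}{n+1}+\En_0(t_0)-\En_0(t_1)\geq c
$$
for large $j$. So there are times $t^{(j)}\in[t_0,t_1]$ and constants $0<k_j\leq C$ such that
\begin{equation}\label{E:selfsim}
\int\left|s\xi-k_js^{p}\right|\to0\qquad\text{at }t=t^{(j)} .
\end{equation}
The functions $s^p$ are bounded in $L^{1+\gamma}$. This is clear for $p\geq0$, and follows from \eqref{E:sint} for $p<0$. Hence they are uniformly integrable.

\medskip\noindent\emph{Step 5: The bodies do not collapse.}
Pass to a subsequence along which $p$ converges, $\Lambda\to\Lambda_\infty$, and $\Lambda^{-1}\Omega_{t^{(j)}}\to\hat\Omega$. The set $\hat\Omega$ is a convex body with interior points, and contains the origin. Let $\hat s$ be its support function and $\hat\omega$ its surface area measure. Let $U$ be the range of $\Lambda_\infty$. We claim that $U=\RR^{n+1}$.

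The bodies $\Omega_{t^{(j)}}$ converge to $\Omega_\infty=\Lambda_\infty\hat\Omega\subset U$. This set contains a subsequential limit of the bodies $\Omega_{t_1}$, whose affine hull is $U$. By Lemma \ref{L:centre}(i) and (ii), the origin lies in the relative interior of that limit, and hence of $\Omega_\infty$. Therefore
\begin{equation}\label{E:posU}
\hat s>0\qquad\text{on }U\setminus\{0\}.
\end{equation}

Up to a dimensional factor, the cone-volume measure of $\Lambda^{-1}\Omega_{t^{(j)}}$ is the image of $s\xi\,dz$ under the map $z\mapsto\Lambda z/|\Lambda z|$. For almost every $z$ the image point converges to a point of $U$. By \eqref{E:selfsim} and uniform integrability, the weak limit $\hat s\hat\omega$ of these measures is concentrated on $U$.

Let $\omega'$ be the part of $\hat\omega$ outside $U$. It is concentrated on the closed convex cone $Z=\{\hat s=0\}$, so the vector $w=\int z\,d\omega'$ lies in $Z$. Since $\int z\,d\hat\omega=0$, this vector also lies in $U$. By \eqref{E:posU}, $w=0$. But an interior point of $\hat\Omega$ has negative inner product with each non-zero element of $Z$, so $\omega'=0$. The surface area measure of a convex body is not concentrated on a proper subspace, and the claim follows.

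\medskip\noindent\emph{Step 6: The limit is a ball.}
We now know that $\Omega_\infty$ has the origin as an interior point. By \eqref{E:selfsim}, its surface area measure is a positive multiple of $s^{p-1}dz$, where $s$ is its support function and $p\in[p_*,1]$ is the limiting exponent.

If $p=1$, then $\Omega_\infty$ is a ball by Minkowski's uniqueness theorem. If $p<1$, the density is positive and Lipschitz. So $\Omega_\infty$ is smooth and uniformly convex, by Caffarelli's regularity theory \cite{Ca1,Ca2} and Schauder estimates. After a dilation its boundary satisfies $K^\beta=\langle X,\nu\rangle$, with $\beta=\frac1{1-p}>\frac1{n+2}$. The theorem of Brendle, Choi and Daskalopoulos \cite{BCD} states that every closed, smooth, uniformly convex solution of this equation is a sphere.

Since $\|s\|_p\leq\int s$, in both cases we have $\limsup\En_0(t^{(j)})\leq0$. By \eqref{E:almost}, $\limsup\En(\Omega_{t_1})\leq0$. This contradicts \eqref{E:contra}.
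\end{proof}

\begin{remark}
Step 5 uses the principle that a cone-volume measure cannot concentrate on a subspace, which is familiar from the logarithmic Minkowski problem \cite{BLYZ}. Related arguments for nearly isotropic elliptic problems appear in \cite{BS}.
\end{remark}

\begin{corollary}\label{cor:near}
For each $\delta>0$ there is $\ep=\ep(n,\alpha_*,\delta)>0$ such that, if $f$ is $\ep$-close and $\alpha\geq\alpha_*$, then the rescaled solution satisfies \eqref{E:usb} and $|s-1|\leq\delta$ for all $\tau\geq\tau_0$. Here $\tau_0$ depends only on $n$, $\alpha_*$, $\delta$, and bounds for the inradius and circumradius of $\Omega_0$.
\end{corollary}

\begin{proof}
Choose $\eta$ so small that, by Lemmas \ref{L:small} and \ref{L:reflect}, the bound $\En(\Omega_t)\leq\eta$ implies both $\rho(t)\geq\frac12V(t)^{1/(n+1)}$ and the bound $|s-1|\leq\delta$ for the rescaled solution. Take $\ep$ and $c_0$ from Theorem \ref{thm:drop}.

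While $V(t)\geq\frac12V(0)$ we have $\En(\Omega_t)\leq\En(\Omega_0)+1$. Fix an integer $k\geq(\En(\Omega_0)+1)/c_0$. Iterating Theorem \ref{thm:drop} gives $\En(\Omega_t)\leq\eta$ whenever $V(t)\leq2^{-k}V(0)$. At the first such time, $\rho$ is bounded below by $\frac12(2^{-k}V(0))^{1/(n+1)}$. Finally, \eqref{E:usb} holds once $\rho$ is less than half the inradius of $\Omega_0$, since then $t\geq T/2$.
\end{proof}

\section{Bounds on curvature}\label{S:curv}

In this section and the next we work with a rescaled solution which satisfies
\begin{equation}\label{E:near}
|s-1|\leq\delta\leq\tfrac1{10},\qquad S\leq2(1+\alpha)s\qquad\text{for }\tau\geq\tau_0 .
\end{equation}
We have no positive lower bound for $S$ which is independent of $\alpha$. The weight in the following argument is chosen so that the rescaling gives the required decay where $S$ is small.

\begin{theorem}\label{thm:curv}
If \eqref{E:near} holds, then $C^{-1}\bar g\leq\rr\leq C\bar g$ for all sufficiently large $\tau$, where $C$ depends only on $n$.
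\end{theorem}

\begin{proof}
By \eqref{E:evs} and \eqref{E:evr}, the tensor $B=s^{-2}\rr$ satisfies
\begin{align*}
\partial_\tau B\leq{}&\Ll B+4a^{ij}\nabla_i\log s\,\nabla_jB+(\alpha-1)Ss^{-2}\bar g\\
&+\Big(2a^{ij}\nabla_i\log s\,\nabla_j\log s-3\tr a+2(1+\alpha)\frac Ss-1\Big)B .
\end{align*}
We have $|\nabla s|^2=|X|^2-s^2\leq4\delta\leq s^2$, and \eqref{E:ell} gives $\tr a\geq\alpha S/(2nr_{\min})$. Let $w(\tau)$ be the largest eigenvalue of $B$ over $\Sn$. When $w\geq2$, the maximum principle gives, in the sense of forward difference quotients,
\begin{equation}\label{E:w}
\frac d{d\tau}\log w\leq\alpha S\left(6-\frac1{2nr_{\min}}\right)-1,
\end{equation}
where the right side is evaluated at a point at which $w$ is attained.

If $G\geq12$ at this point, then $6\alpha S\leq6\alpha\,12^{-\alpha}\leq\frac12$. If $G\leq12$ and $w\geq C(n)$, then \eqref{E:ell} forces $r_{\min}\leq\frac1{12n}$. Thus $\frac d{d\tau}\log w\leq-\frac12$ whenever $w\geq C(n)$, which proves the upper bound.

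By \eqref{E:near}, $G\geq(4(1+\alpha))^{-1/\alpha}\geq\frac18$. The lower bound now follows from the last inequality in \eqref{E:ell}.
\end{proof}

\section{A monotone quantity near the sphere}\label{S:monotone}

We now consider times at which the conclusion of Theorem \ref{thm:curv} holds. Write $E_k=E_k(\rr)$, and put
$$
u=s-1,\qquad e=G-s^{-1/\alpha},\qquad q=E_1-G .
$$
On the compact range of radii in question, $E_1-D^{1/n}$ is comparable to $(r_{\max}-r_{\min})^2$. By \eqref{E:quad}, $|G^n-D|\leq C\ep(r_{\max}-r_{\min})^2$. So for $\ep\leq\ep(n)$ we have
\begin{equation}\label{E:q}
q\geq0,\qquad|G^n-D|\leq C\ep q .
\end{equation}
The velocity $s-S$ has the same sign as $e$. Since $\alpha\geq1$, it satisfies $|s-S|\geq s|e|/G$. Hence
\begin{equation}\label{E:D}
\mathcal D:=\int(s-S)e\geq c\int e^2 .
\end{equation}
The next estimate involves a single time only.

\begin{lemma}\label{L:static}
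If $\delta$ and $\ep$ are small enough, depending only on $n$, then
$$
\int q+\frac1{\alpha^2}\int u^2\leq C\int e^2 .
$$
\end{lemma}

\begin{proof}
Write $u=u_0+u_1+u_+$, where $u_0$ is constant, $u_1$ is linear, and $u_+$ is orthogonal to all such functions. Each part is at most $C\delta$ in absolute value. With $\|\cdot\|$ the $L^2$ norm, put
$$
v=u_0+u_+,\qquad N^2=\|v\|^2+\alpha^{-2}\|u_1\|^2 .
$$
Then $\|u\|\leq\alpha N$, and so $\|G-1\|\leq\|e\|+CN$.

The function $1+v$ is the support function of a translate of the body. By \eqref{E:mink} we therefore have $\int(E_k-E_{k-1})=\int vE_{k-1}$. Summing over $k$ gives
$$
\int\big(n(E_1-1)-(D-1)\big)=-\sum_{k=1}^n\int v\,(E_{k-1}-1).
$$
By \eqref{E:q}, the integrand on the left satisfies
$$
n(E_1-1)-(D-1)=nq+(G^n-D)-\big(G^n-1-n(G-1)\big)\geq q-C(G-1)^2 .
$$
On the right, the Maclaurin inequalities $D^{1/n}\leq E_k^{1/k}\leq E_1$ and \eqref{E:q} give $|E_{k-1}-1|\leq C(|G-1|+q)$. Since $|v|\leq C\delta$, the term in $q$ can be absorbed, leaving
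\begin{equation}\label{E:qN}
\int q\leq C\left(\|e\|^2+N^2\right).
\end{equation}

Next, $E_1=1+u+\frac1n\Delta u$ and $|s^{-1/\alpha}-1+u/\alpha|\leq C\delta|u|/\alpha$. Therefore
$$
\frac1n\Delta u+\Big(1+\frac1\alpha\Big)u=q+e+O\big(\delta|u|/\alpha\big).
$$
The operator on the left has eigenvalue $1+1/\alpha$ on constants and $1/\alpha$ on linear functions. Its other eigenvalues are at most $-2/n$. Multiply the equation by $u_0+\alpha^{-1}u_1-u_+$, which has $L^2$ norm $N$ and absolute value at most $C\delta$, and integrate. This gives
$$
\frac2nN^2\leq C\delta\int q+N\|e\|+C\delta N^2 .
$$
For small $\delta$, this and \eqref{E:qN} imply $N\leq C\|e\|$. The lemma follows.
\end{proof}

Define
$$
\mathcal A=\int\left(\frac{sD}{n+1}-\int_1^s\sigma^{-n/\alpha}d\sigma\right),\qquad
\mathcal B=\int\left(\frac{sE_1}2-\int_1^s\sigma^{-1/\alpha}d\sigma\right).
$$
The first increases under the rescaled flow when $G=D^{1/n}$, and the second when $G=E_1$. For our flow we use the second, with a small negative coefficient, to cancel the error in the first.

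\begin{theorem}\label{thm:mono}
There are $\delta,\ep_1,C_1,c_1>0$, depending only on $n$, such that if $f$ is $\ep$-close with $\ep\leq\ep_1$ and \eqref{E:near} holds, then for all sufficiently large $\tau$
$$
\frac d{d\tau}\left(\mathcal A-C_1\ep\mathcal B\right)\geq\frac{c_1}{\alpha^2}\int(s-1)^2 .
$$
\end{theorem}

\begin{proof}
By \eqref{E:mink} and \eqref{E:q},
$$
\frac{d\mathcal A}{d\tau}=\int(s-S)\big(G^n-s^{-n/\alpha}\big)+\int(s-S)(D-G^n)\geq c\mathcal D-C_1\ep\int(s+S)q .
$$
The last integral contains the speed, which we have not bounded independently of $\alpha$. However, \eqref{E:mink} also gives
$$
\frac{d\mathcal B}{d\tau}=\int(s-S)(e+q)=\mathcal D+\int(s-S)q .
$$
With Lemma \ref{L:static} and \eqref{E:D}, this yields
$$
\int(s+S)q=2\int sq+\mathcal D-\frac{d\mathcal B}{d\tau}\leq C\mathcal D-\frac{d\mathcal B}{d\tau}.
$$
Therefore $\frac d{d\tau}(\mathcal A-C_1\ep\mathcal B)\geq(c-C\ep)\mathcal D$. For small $\ep$ the theorem follows, using \eqref{E:D} and Lemma \ref{L:static} once more.
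\end{proof}

\section{Convergence to spheres}\label{S:final}

For initial data which are not smooth and uniformly convex we use the barrier solutions of \cite{AMZ}. Every convex body with interior points has a unique barrier solution, which exists until its inradius tends to zero \cite[Theorem 18]{AMZ}. On compact time intervals it is the Hausdorff limit of the smooth solutions starting from any smooth, uniformly convex approximations to the body \cite[Theorem 15]{AMZ}.

\begin{theorem}\label{thm:main}
For each $n\geq2$ and $\alpha_*>n/2$ there is $\ep>0$ such that the following holds. Suppose that $f$ satisfies Conditions \ref{C:basic} and \eqref{E:close}, and that $\alpha\geq\alpha_*$. Let $\Omega_0\subset\RR^{n+1}$ be any compact convex set with non-empty interior, and let $\{\Omega_t\}_{0\leq t<T}$ be the solution of \eqref{E:flow}.

Then $M_t=\partial\Omega_t$ is smooth and uniformly convex for all $t$ close to $T$, and shrinks to a point $x_*$. As $t\to T$, the hypersurfaces
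$$
\frac{M_t-x_*}{\left((1+\alpha)(T-t)\right)^{1/(1+\alpha)}}
$$
converge in $C^\infty$ to the unit sphere.
\end{theorem}

Example \ref{ex:products} gives the following consequence.

\begin{corollary}
For each $g$ satisfying Conditions \ref{C:basic} there is $c(g)>0$ such that the flow with speed $K^ag^b$ contracts every convex body to a round point whenever $a\geq1$ and $0\leq b\leq c(g)a$.
\end{corollary}

\begin{remark}
One cannot ask for smoothness and uniform convexity at all positive times, because flat sides persist for a while when $\alpha>1$ \cite[Theorem 10]{AMZ}. The theorem shows that they disappear before the final time.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\alpha_*<n$. Take $\delta$ and $\ep_1$ from Theorem \ref{thm:mono}, and then take $\ep\leq\ep_1$ from Corollary \ref{cor:near}. From this point constants may depend on $f$ and $\alpha$.

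First suppose that $\Omega_0$ is smooth and uniformly convex. By Corollary \ref{cor:near} and Theorem \ref{thm:curv}, the rescaled radii eventually lie in a compact subset of $\Gamma_+$. The equation $\partial_\tau s=s-G^{-\alpha}$ is then uniformly parabolic, and it is concave in $\nabla^2s$. Krylov's estimate \cite{Kr} and Schauder theory bound all derivatives of $s$ for large $\tau$.

The quantities $\mathcal A$ and $\mathcal B$ are bounded, so Theorem \ref{thm:mono} shows that $\int(s-1)^2$ is integrable in $\tau$. Its time derivative is bounded, so it tends to zero. By interpolation, $s\to1$ in $C^\infty$.

For general $\Omega_0$, choose smooth, uniformly convex bodies $\Omega_0^{(j)}\to\Omega_0$. Comparison with dilates of $\Omega_t$ shows that their extinction times converge to $T$. Their rescaled solutions satisfy \eqref{E:near}, with $\tau_0$ independent of $j$.

Apply \eqref{E:lsb} with $\rho(t_1)=2\rho(t_2)$. This gives the bound $S\geq2^{-2-\alpha}$ for the rescaled speed when $\tau\geq\tau_0+1$. Hence $\frac18\leq G\leq8$, and \eqref{E:ell} gives $1/r_{\min}\geq c\,r_{\max}^{1/(2n-1)}$. Inequality \eqref{E:w} becomes
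$$
\frac d{d\tau}\log w\leq C-c\,w^{1/(2n-1)}\qquad\text{when }w\geq2 .
$$
This bounds $w$ for $\tau\geq\tau_0+2$, whatever its earlier values. The radii are therefore bounded above and below, and all derivatives of $s$ are bounded for $\tau\geq\tau_0+3$, independently of $j$.

Letting $j\to\infty$, we find that $\Omega_t$ is smooth and uniformly convex at some time $t<T$. By uniqueness, the first part of the proof applies from that time on.
\end{proof}

We finish by noting the limits of the argument. The number $\ep$ comes from compactness, and we have no explicit value for it. The restriction $\alpha_*>n/2$ is needed only in sections \ref{S:entropy} and \ref{S:global}, where it keeps $s^p$ uniformly integrable as the body collapses. Sections \ref{S:curv} and \ref{S:monotone} are valid for all $\alpha\geq1$. Speeds such as the mean curvature, for which cylinders move, are excluded by \eqref{E:close}. We expect that none of these restrictions is necessary, but we have not proved this:

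\begin{conjecture}
Suppose that $f$ satisfies Conditions \ref{C:basic}, that $f_*$ vanishes on $\partial\Gamma_+$, and that $\alpha>1$. Then the flow \eqref{E:flow} contracts every smooth, uniformly convex hypersurface to a round point.
\end{conjecture}

\end{document}
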